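\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mor}{Mor}

\title{The optimal twist for generic nefness of the cotangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 37F75, 14M22, 14E30, 14J40}
\keywords{cotangent sheaf, foliations, rational curves, Kobayashi-Ochiai theorem}

\begin{document}

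\begin{abstract}
Let $A$ be a nef and big real divisor on a normal projective variety $X$ of dimension $n$,
of degree at least one on the rational curves through a very general point.
We show that $\det \sF \cdot A^{n-1} \leq r A^n$ for every subsheaf $\sF \subset T_X$ of rank $r<n$.
Hence $\Omega_X\langle A\rangle$ is generically nef with respect to $A$, unless $T_X$ is stable and
$(X,A)$ is birationally close to $(\PP^n,\sO(1))$. For an ample Cartier divisor we show that generic
ampleness fails exactly for quadrics, birational scrolls over curves and generalised cones.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an ample Cartier divisor on a normal projective variety $X$ of dimension $n\geq 2$.
H\"oring \cite[Thm.1.1]{Hor14} proved that $\Omega_X\otimes A$ is generically nef with respect to $A$,
the only exception being $(\PP^n,\sO(1))$. He also showed that if this sheaf is not generically ample,
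then $X$ is a quadric or the birational image of a projective bundle. The twist in this statement
comes from the integrality of $A$, and for most polarised varieties it is larger than necessary.
The invariant that governs the problem is
$$
\ell(A):=\inf\{A\cdot C \mid C\subset X \text{ a rational curve through a very general point}\},
$$
where $\inf\emptyset=\infty$. An ample Cartier divisor satisfies $\ell(A)\geq 1$.
We show that this inequality is all that one needs.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety of dimension $n\geq 2$, and let $A$ be a nef and big
$\R$-Cartier $\R$-divisor with $\ell(A)\geq 1$. Then every subsheaf $\sF\subset T_X$ of rank $0<r<n$ satisfies
\begin{equation}\label{eqmain}
\det\sF\cdot A^{n-1}\leq rA^n.
\end{equation}
Moreover one of the following holds:
\begin{enumerate}
\item[a)] the twisted cotangent sheaf $\Omega_X\langle A\rangle$ is generically nef with respect to $A$; or
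\item[b)] $T_X$ is stable with respect to $A$, we have $(K_X+nA)\cdot A^{n-1}<0$, and some birational map
$\PP^n\dashrightarrow X$ sends a general line to a curve of $A$-degree $d$, where $1\leq d<1+\frac1n$.
If $d=1$ and $A$ is ample, this map is an isomorphism.
\end{enumerate}
\end{theorem}

After rescaling, the theorem says that on a uniruled variety the right twist for a polarisation $A$ is $A/\ell(A)$.
The bound \eqref{eqmain} is attained for all $r$ and $n$ by the linear projections of $\PP^n$.
For Cartier divisors we obtain the following statement, whose case $k=1$ is the first part of H\"oring's theorem.

\begin{corollary}\label{cartier}
Let $A$ be an ample Cartier divisor on a normal projective variety $X$ of dimension $n\geq 2$, and let
$k$ be an integer with $1\leq k\leq \min\{n,\ell(A)\}$. Then $\Omega_X\langle \frac1k A\rangle$ is generically
nef with respect to $A$, unless $(X,\sO_X(A))\simeq(\PP^n,\sO(k))$.
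\end{corollary}

To see this, apply the theorem to $A/k$: in case b) the integer $kd$ lies in $[k,k+1)$, so $d=1$.
The range $k\leq n$ cannot be enlarged. On the blow-up of $\PP^n$ at a point, the divisor $A=(n+2)H-E$ has
$\ell(A)=n+1$ and
$$
((n+1)K_X+nA)\cdot A^{n-1}=n^2-n-1-(n+2)^{n-1}<0.
$$
This also shows that case b) occurs with $d>1$.

Araujo and Druel \cite[Thm.1.2]{AD19} extended H\"oring's result to arbitrary movable curve classes, keeping the
twist by an ample line bundle. Liu \cite[Thm.1.6]{Liu23} bounded the Seshadri constant of a nef divisor $-K_\sF$
by the algebraic rank of the foliation $\sF$. In Theorem \ref{main} the divisor $A$ is unrelated to $K_\sF$, and
$\ell(A)$ is at least the Seshadri constant of $A$ at a very general point. The optimal bend-and-break theorem of
Jovinelly, Lehmann and Riedl \cite{JLR25}, in its version for foliations (see \cite[Thm.1]{Dan26}), gives
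\eqref{eqmain} for foliations and ample $A$ with $r+1$ in place of $r$. For arbitrary movable curves the constant
$r+1$ is sharp, as the lines in a $\PP^r$-bundle show. Our main task is to prove that for the class $A^{n-1}$
such fibrations are no exception.

We now turn to generic ampleness. If $\Omega_X\langle A\rangle$ is generically nef but not generically ample, then
either $(K_X+nA)\cdot A^{n-1}=0$, or the maximal destabilising subsheaf of $T_X$ is a foliation with equality in \eqref{eqmain}.

\begin{theorem}\label{equality}
In the situation of Theorem \ref{main}, suppose that $A$ is ample and that a foliation $\sF$ of rank $0<r<n$ gives
equality in \eqref{eqmain}. Then the general leaf is algebraic, the normalisation of its closure is $\PP^r$, and $A$
restricts to the hyperplane class. If $r\leq n-2$, then
$$
(K_\sF+rA)\cdot H_1\cdots H_{n-1}=0
$$
for all ample divisors $H_1,\dots,H_{n-1}$ on $X$.
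\end{theorem}

For $r\leq n-2$ the last condition is clearly also sufficient. For real divisors we do not go beyond this description.
For Cartier divisors we can turn the second part of H\"oring's theorem into an equivalence.

\begin{theorem}\label{classification}
Let $A$ be an ample Cartier divisor on a normal projective variety $X$ of dimension $n\geq 2$.
Then $\Omega_X\otimes A$ fails to be generically ample with respect to $A$ if and only if
one of the following holds:
\begin{enumerate}
\item[a)] $(X,\sO_X(A))\simeq (Q^n,\sO(1))$ for a quadric $Q^n\subset\PP^{n+1}$; or
\item[b)] there is a birational morphism $\nu:\PP(V)\to X$ with $\nu^*\sO_X(A)\simeq\sO_{\PP(V)}(1)$, where $V$ is a vector
bundle on a smooth projective curve; or
\item[c)] $X$ is a generalised cone: there is such a morphism with $V=M\oplus\sO_Y^{\oplus r}$, where $0<r<n$ and $M$
is an ample line bundle on a normal projective variety $Y$.
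\end{enumerate}
\end{theorem}

As in \cite{Hor14}, the proofs study the leaves $F$ of a destabilising foliation. If $K_F+rA$ is pseudoeffective,
positivity of direct images suffices. Otherwise classical adjunction theory is of no help, since $A$ is not Cartier.
In Section \ref{leaf} we replace it by a birational description of $F$. This is related to the characterisations
of $\PP^n$ in \cite{CMS02, FJLR26}, but we control only the curves through a very general point.
The resulting family of leaves need not be a projective bundle, and $A$ need not be tautological.
In Section \ref{twisted} we move $A$ in the direction of $K_\sF+rA$ until it has degree one on lines, and compare volumes.
There the K-semistability of $\PP^r$ and the Khovanskii-Teissier inequalities take the place of the Schur
positivity used in \cite[Lemma 4.2]{Hor14}.

\section{Notation}

We work over $\mathbb C$, apart from a reduction modulo $p$ in Lemma \ref{twopoints}. We refer to \cite{Laz04} for
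positivity and to \cite{Kol96} for rational curves. Pull-backs of divisors are often denoted by the same letter.
By (KT) we mean the Khovanskii-Teissier inequalities \cite[Ch.1.6]{Laz04}. For nef classes $\alpha,\beta$ they say that the sequence
$\alpha^{n-i}\beta^i$ is log-concave, and the same holds if some factors are replaced by fixed nef classes.

\begin{definition}
Let $A$ be a nef and big $\R$-Cartier $\R$-divisor on a normal projective variety $X$ of dimension $n$.
We normalise the slope of a torsion-free sheaf by
$$
\mu(\sF):=\frac{\det\sF\cdot A^{n-1}}{\rk\sF\cdot A^n}.
$$
For $t\in\R$ we say that $\Omega_X\langle tA\rangle$ is generically nef (resp. ample) with respect to $A$ if
$\mu_{\max}(T_X)\leq t$ (resp. $\mu_{\max}(T_X)<t$).
\end{definition}

By the Mehta-Ramanathan theorem this agrees with the definition in \cite{Hor14} if $A$ is ample and Cartier.
Saturated subsheaves of $T_X$ correspond to those on a desingularisation, and their slopes are the same.
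For a foliation we set $K_\sF=-\det\sF$. We use two known results.

\begin{theorem}[{\cite{CP19}, see also \cite[Sect.2.3]{AD19}}]\label{CP}
Let $\sF\subset T_X$ be saturated with $\mu_{\min}(\sF)>0$. If $2\mu_{\min}(\sF)>\mu_{\max}(T_X/\sF)$, then $\sF$
is a foliation. If $\sF$ is a foliation, then its general leaf is algebraic with rationally connected closure.
\end{theorem}

\begin{theorem}[{\cite[Thm.4.13]{Cam04}, \cite[Thm.1.1]{Fuj17}}]\label{WP}
Let $(X,\Delta)$ be a projective klt pair with $k(K_X+\Delta)$ Cartier. Let $f:X\to Y$ be an equidimensional fibration
onto a manifold, with general fibre $F$, and let $L$ be an ample $\Q$-divisor on $Y$. For $j$ sufficiently divisible, every
product of $j$ sections of $k(K_F+\Delta|_F)$ extends to a section of $jk(K_{X/Y}+\Delta+f^*L)$.
\end{theorem}

This is the weak positivity of $f_*\sO_X(k(K_{X/Y}+\Delta))$. Equidimensionality allows us to extend sections
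over subsets of codimension two in $Y$.

The next lemma is a variant of the Diskant inequality \cite[Thm.F]{BFJ09}, with a similar proof.

\begin{lemma}\label{diskant}
Let $\alpha,\beta$ be nef classes on a projective variety of dimension $n\geq2$. Suppose that the numbers
$b_i:=\alpha^{n-i}\beta^i$ are positive for $i=0,1,2$. Let $s$ be the largest real number such that $\alpha-s\beta$ is
pseudoeffective. Then $sb_2\leq b_1$ and
$$
(1-sb_2/b_1)^n\leq 1-b_0b_2/b_1^2.
$$
In particular $\alpha-\beta$ is pseudoeffective if $b_0=b_1=b_2$.
\end{lemma}

\begin{proof}
Let $0\leq t<s$, and let $P$ be a nef class on a birational model such that $\alpha-t\beta-P$ is pseudoeffective.
Then $0\leq P\alpha^{n-2}\beta\leq b_1-tb_2$, so (KT) gives $P^{n-1}\beta\leq b_1(1-tb_2/b_1)^{n-1}$.
By \cite[Thm.A]{BFJ09} the derivative of $\vol(\alpha-t\beta)$ is $-n\sup_P P^{n-1}\beta$. Integrating over $[0,s]$ we obtain
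$b_0\leq (b_1^2/b_2)\big(1-(1-sb_2/b_1)^n\big)$.
\end{proof}

\section{The general leaf}\label{leaf}

The results of this section will be applied to the leaves of a foliation and to $X$ itself.
The degree of a curve is its $A$-degree, and $H$ is the hyperplane class of a projective space.

\begin{proposition}\label{birational}
Let $X$ be a projective manifold of dimension $n\geq1$, and let $A$ be a nef $\R$-divisor with $\ell(A)\geq1$.
If $K_X+nA$ is not pseudoeffective, then some birational map $\PP^n\dashrightarrow X$ sends a general line to a curve of
degree less than $1+\frac1n$.
\end{proposition}

The case $n=1$ is obvious, so let $n\geq2$. Adding a small ample divisor, we may assume that $A$ is an ample $\Q$-divisor.
We embed $X\subset\PP^N$ by a multiple $cA$. The rational curves of degree less than one form a bounded family, so they lie in a
closed subset $Z\subsetneq X$. We will repeatedly use that a connected union of rational curves of total degree less than two
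has at most one component not contained in $Z$.

We start with a bend-and-break argument with many fixed points, in the spirit of \cite{JLR25, FJLR26}.

\begin{lemma}\label{twopoints}
Two general points of $X$ lie on a rational curve of degree less than $1+\frac1n$.
\end{lemma}

\begin{proof}
Suppose not. Then the pairs of points on such curves lie in a closed subset $W\subsetneq X\times X$ containing the diagonal.
For this proof we enlarge $Z$ so that the fibre $W_y$ is different from $X$ for all $y\notin Z$.
By \cite{BDPP13} there is a morphism $\gamma:C\to X$ from a smooth projective curve with $\gamma(C)\not\subset Z$ and
$(K_X+nA)\cdot\gamma<0$. By boundedness all these properties are preserved by a general reduction to an algebraically
closed field of characteristic $p$, over which we now work.

Call an irreducible component $M\subset\Mor(C,X)$ good if its general member does not map into $Z$.
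We claim that a good component of degree $e$ satisfies
\begin{equation}\label{eqdim}
\dim M\leq n(e+1).
\end{equation}
This yields a contradiction. Indeed the composition of $\gamma$ with the $m$-th Frobenius lies in a good component
of dimension at least $-p^mK_X\cdot\gamma+n(1-g(C))$, and for $m\to\infty$ we get $-K_X\cdot\gamma\leq nA\cdot\gamma$.

We prove \eqref{eqdim} by induction on the integer $ce$. There are finitely many good components of degree at most $e$.
Choose distinct points $p_1,p_2,\ldots\in C$ such that, for each of these components and each $i$, the general member maps $p_i$ outside $Z$.
Let $k\geq0$ be minimal such that the evaluation $M\to X^{k+1}$ at $p_1,\dots,p_{k+1}$ is generically finite. If $k\leq e$ we are done,
so assume $k>e$. The fibres of $M\to X^k$ then have positive dimension.

Let $Q$ be the Quot scheme of invertible subsheaves of $\sO_C^{\oplus N+1}$ of degree $-ce$. Its points are the quasi-maps $(h,R)$, where
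$h:C\to\PP^N$ is a morphism and $R=\sum_q ce_q[q]$ is the divisor of base points.
Let $\overline M$ be the closure of $M$ in $Q\times X^k$, and let $(h,R,x_1,\dots,x_k)\in\overline M$. Then $h$ maps into $X$ and
$e=A\cdot h+\sum e_q$. If $p_i\notin R$, then $x_i=h(p_i)$. Resolving a one-parameter degeneration, we see that each
$q\in R$ gives a connected union of rational curves of degree at most $e_q$. It contains $h(q)$, and it contains $x_i$ if $q=p_i$.

On $\overline M$ the value of the quasi-map at $p_1$ lies in the line defined by $x_1$. So the condition $p_1\in R$ defines a Cartier divisor.
By the rigidity lemma this divisor meets every complete curve in a fibre of $\overline M\to X^k$ that meets $M$.
Hence one of its components $M'$ surjects onto the image of $\overline M$ in $X^k$. At a general point of $M'$ no $x_i$ lies in $Z$.
Thus $e_{p_i}\geq1$ for all $i$ in $I:=\{i\leq k\mid p_i\in R\}$. It follows that $|I|\leq e<k$, so $h(C)$ contains some $x_i$.
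Therefore $h$ moves in a good component $M_1$ of degree $e_1=e-\sum e_q<e$.

Consider the fibre of $M'\dashrightarrow M_1$ through a general point. Let $J$ be the set of base points that move along this fibre.
They are general points of $C$, so $h(q)\notin Z$ and $e_q\geq 1$ for $q\in J$. For $i\in I$ let $n_i\leq n$ be the dimension swept out by $x_i$
along the fibre. If $m_1$ is the dimension of the image of $M'$ in $M_1$, then
$$
\dim M-1\leq m_1+|J|+\sum_{i\in I}n_i .
$$
We have $m_1\leq n(e_1+1)$ by induction, $|J|\leq n\sum_{q\in J}e_q$ and $n_i\leq ne_{p_i}$. It remains to gain $1$ in one of these estimates.
If $M'$ does not dominate $M_1$, we gain it in the first one. Otherwise $h(p_1)\notin Z$ by the choice of $p_1$. Then either
$e_{p_1}\geq1+\frac1n$, or $x_1\in W_{h(p_1)}$ and $n_1\leq n-1$. In both cases $n_1\leq ne_{p_1}-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{birational}]
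All stable maps in this proof have genus zero.

{\em Step 1. Lines.}
Consider a stable map of degree less than two with exactly one marking over a point $x\notin Z$.
This marking lies on the unique non-contracted component that does not map into $Z$. Otherwise, by stability, two non-contracted components
would pass through $x$. We deduce:
\begin{equation}\label{eqfinite}
\begin{gathered}
\text{two distinct points outside $Z$ lie on only finitely many}\\
\text{rational curves of degree less than two.}
\end{gathered}
\end{equation}
Indeed, otherwise we get a complete one-dimensional family of two-pointed stable maps whose sections $\sigma_1,\sigma_2$
are contracted, so $\sigma_i^2<0$. The sections are disjoint. They meet the same component of each fibre, so $(\sigma_1-\sigma_2)^2=0$, which is absurd.

Let $d$ be the least degree of a rational curve through a very general pair of points. By Lemma \ref{twopoints} we have $1\leq d<1+\frac1n\leq\frac32$.
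A curve of degree $d$ through such a pair is very free, and by \eqref{eqfinite} it does not move with the pair fixed.
So $T_X$ pulls back to $\sO(2)\oplus\sO(1)^{\oplus n-1}$ on its normalisation. We call a rational curve of degree $d$ with this splitting type a line.
Lines are immersed. We fix an irreducible component of the space of lines, and $C$ will denote a very general member of it.

Let $x\in X$ be very general. Choose a component $\sH$ of the space of one-pointed stable maps with marking at $x$ whose general member is a line.
It has dimension $n-1$. Let $U$ be the normalisation of the corresponding component of the space of two-pointed maps. The second marking gives a generically
finite surjection $U\to X$. Let $X_x\to X$ be the finite part of its Stein factorisation. The tangent direction at $x$ defines a map
$\pi_x:X_x\dashrightarrow\PP^{n-1}$, which is dominant in view of the splitting type. The components of its general fibre are lifts of members of $\sH$.

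{\em Step 2. The cover $X_x\to X$ is \'etale near $C$.}
Set $x_1:=x$ and choose very general points $x_2,x_3\in C$. Then $(x_1,x_2,x_3)$ is very general in $X^3$. Let $C'$ be a member of $\sH$ through $x_3$.
By generality $C'$ is a line, and $C$ and $C'$ are smooth at those $x_i$ which they contain.
Join their normalisations at $x_3$ by a contracted component carrying the third marking. This defines a point $o$ in the fibre of
$\overline M_{0,3}(X)\to X^3$ over $(x_1,x_2,x_3)$. The pull-back of $T_X$, twisted down by the three markings, has $h^1=0$ and $h^0=2$.
So the fibre is a smooth surface near $o$, whose general point has irreducible domain. Let $S$ be the normalisation of the unique irreducible component through $o$.

Stabilising the domain to $(\PP^1,p_1,p_2,p_3)$ gives a generically finite morphism from $S$ to the projective space of quasi-maps from $\PP^1$ to $\PP^N$ \cite{Giv96}.
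Its image lies in the linear subspace where the value at each $p_i$ is in the line defined by $x_i$. There a base point at $p_i$ is a hyperplane condition.
Hence the locus $D_i\subset S$ where a node separates the $i$-th marking from the other two is the support of a nef and big divisor. In particular $D_i$ is connected.

For a point of $D_1$, the side of this node containing the first marking has degree at least one.
The other side has degree at most $2d-1<2$, so its image contains one of the finitely many rational curves of degree less than two through $x_2$ and $x_3$.
These curves have degree at least $d$ and avoid $x_1$. So the image of the stable map contains exactly one of them.
Containing a given curve is a closed condition and $D_1$ is connected, hence every member of $D_1$ contains $C$.
Likewise every member of $D_2$ contains $C'$. As the total degree is $2d$, we obtain $D_1\cap D_2=\{o\}$.

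Let $\PP^1\to C$ be the normalisation, and let $B$ be the normalisation of a component of $U\times_X\PP^1$ dominating $\PP^1$.
Near $x_3$ the map $U\to X$ is finite and \'etale. So the points of $B$ over $x_3$ correspond to $\deg(B/\PP^1)$ distinct lines through $x_1$ and $x_3$.
Take one of them as $C'$. Gluing the curves parametrised by $B$ to $C$ at their second marking defines a morphism $B\to D_1\subset S$.
It maps the points over $x_3$ injectively to $D_1\cap D_2$. Thus $\deg(B/\PP^1)=1$, that is, the cover splits completely over $\PP^1$.
A general free curve is transverse to the branch divisor and meets it only at general points, where it would have non-trivial monodromy.
So $C$ is disjoint from the branch locus.

{\em Step 3. The map $\pi_x$ sends every lift $B\simeq\PP^1$ of $C$ isomorphically onto a line.}
Choose a normal projective generically finite cover of $\sH$ which carries a family of stable maps $\sC$. The evaluation $\sC\to X$ factors through $X_x$.
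Consider the locus in $\sC$ where the fibre is singular or is not immersed in $X$. It misses the general fibre, and its intersection with
any fibre has finite image in $X$. So its image has dimension at most $n-2$, and $C$ avoids it. Similarly $\pi_x$ is a morphism along $B$.
Set $b:=\pi_x^*\sO(1)\cdot B$.

Let $T$ be the normalisation of a curve in $\sC$ dominating $B$, and let $k$ be the degree of $T\to B$.
Pulling back $\sC$ to $T$ and taking the minimal resolution, we obtain a surface fibred over $T$ in reduced trees of rational curves. It has a section $\sigma$
contracted to $x$, and a tautological section $s$ mapping onto $C$. They are disjoint since $x\notin C$.
By the previous paragraph the normal bundle of $s$ is a subbundle of $T_X|_T$. It is the kernel of the generically surjective
map $d\pi_x:T_X|_T\to\pi_x^*T_{\PP^{n-1}}|_T$. Moreover $\pi_x|_T$ is given by sections of the conormal bundle of $\sigma$. Hence
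\begin{equation}\label{eqsections}
(n+1)k-s^2\leq nkb\leq -n\sigma^2.
\end{equation}

Let $m$ be the number of nodes of fibres that separate $\sigma$ from $s$. For each such node take the subtree on the side of $s$, and let $G$ be the sum of these subtrees.
Then $G\cdot\sigma=0$ and $G\cdot s=m$. The component meeting $\sigma$ has degree at least one by Step 1, so $A\cdot G\leq(d-1)m$.
The divisor $s-\sigma+G$ has degree zero on all components of fibres, so it is numerically $\beta$ times a fibre. Intersecting with $\sigma$, $s$ and $A$ we find
$$
\beta=-\sigma^2=s^2+m,\qquad \beta d=kd+A\cdot G.
$$
Now \eqref{eqsections} gives $m\leq(n+1)(\beta-k)\leq(n+1)(1-\frac1d)m$. Since $d<1+\frac1n$, this forces $m=0$.
Thus $s^2=-\sigma^2=k$, and \eqref{eqsections} yields $b=1$.

{\em Step 4. $X$ is birational to a quotient of $\PP^n$.}
Two distinct prime divisors of degree zero on $C$ are not linearly equivalent, because deformations of $C$ join general points.
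The Picard group of a rationally connected manifold is countable. So there are countably many such divisors, and by Step 2 countably many possible covers $X_x$.
Fix a resolution of each cover which is an isomorphism over the smooth locus. It contains a very free curve, so its Picard group is countable too.
We can therefore find points $x\neq x'$ with the same cover, such that the linear systems defining $\pi_x$ and $\pi_{x'}$ belong to the same line bundle $L$.
These systems are different, since otherwise the general member of $\sH$ would pass through $x'$, contrary to \eqref{eqfinite}. Hence $h^0(L)\geq n+1$.

Let $\hat X$ be a smooth projective model of the Galois closure of this cover, with group $\Gamma$. We choose it to dominate our resolution and to be \'etale over a neighbourhood of $C$.
Every lift $B\subset\hat X$ of $C$ is a smooth rational curve with normal bundle $\sO(1)^{\oplus n-1}$ and $L\cdot B=1$.
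We argue as Ionescu and Naie do in \cite{IN03}. Filtering by the vanishing order along $B$ gives
$$
h^0(\hat X,L^{\otimes j})\leq\sum_{i=0}^j\binom{i+n-2}{n-2}(j-i+1)=\binom{j+n}{n}.
$$
For $j=1$ equality holds. So $|L|$ defines a map $\phi:\hat X\dashrightarrow\PP^n$ which is \'etale along $B$ and embeds $B$ as a line.
For $j\to\infty$ the estimate shows that $\deg\phi=1$. Thus $\phi$ is an open immersion near every lift of $C$.
Each element of $\Gamma$ then acts on $\PP^n$ by a birational map which is defined along some line and maps it isomorphically onto a line. So $\Gamma\subset \mathrm{PGL}_{n+1}$.
The induced $\Gamma$-invariant map $q:\PP^n\dashrightarrow X\subset\PP^N$ is given by forms of degree $cd$.

{\em Step 5. The group $\Gamma$ is trivial.}
Suppose that it contains an element of order $j>1$. Diagonalise it with eigenvalues $\omega^{a_0},\dots,\omega^{a_n}$, where $\omega=e^{2\pi i/j}$.
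The exponents leave a gap of length at least $j/(n+1)$ in $\mathbb Z/j$. After multiplying by a scalar we may thus assume
$0=\min a_i<a:=\max a_i\leq jn/(n+1)$. For general $y\in\PP^n$, the map $t\mapsto q(t^{a_0}y_0:\dots:t^{a_n}y_n)$ is non-constant, has degree
at most $da$, and factors through $t\mapsto t^j$. Its image is a rational curve through a general point, of degree at most $dn/(n+1)<1$.
This is a contradiction, so $q$ is the required birational map.
\end{proof}

\begin{lemma}\label{multiplicity}
Let $g:X\to\PP^n$ be a birational morphism from a projective manifold. Let $A$ be a nef $\R$-divisor with $\ell(A)\geq1$, of degree $d$ on a general line.
Then $d\geq1$ and $A\equiv d\,g^*H-N$, where $0\leq N\leq(d-1)K_{X/\PP^n}$.
\end{lemma}

\begin{proof}
The relation defines a $g$-exceptional divisor $N$ depending continuously on $A$. So we may assume that $A$ is an ample $\Q$-divisor and $d>1$.
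Let $kA$ be very ample, and let $\mathfrak a$ be the base ideal of $g_*|kA|$. Then $\mathfrak a\cdot\sO_X=\sO_X(-kN)$.
For any $z\in\PP^n$, a very general line through $z$ has $A$-degree between $1$ and $d-\frac1k\operatorname{ord}_z\mathfrak a$.
Thus $\operatorname{ord}_z\mathfrak a\leq k(d-1)$. A divisor of multiplicity at most one on a manifold defines a canonical pair \cite[3.14]{Kol97}.
Applying this near each $z$ to a general element of $\mathfrak a$, with coefficient $1/(k(d-1))$, gives the bound.
\end{proof}

\section{The twisted canonical class of a foliation}\label{twisted}

\begin{setup}\label{setup}
Let $X$ and $A$ be as in Theorem \ref{main}, and let $\sF$ be a foliation of rank $0<r<n$ with algebraic leaves.
We apply weak semistable reduction \cite[Thm.0.3, Lemma 6.1]{AK00} to the family of leaves. This gives a generically finite morphism $\rho:X'\to X$
and a flat fibration $f:X'\to Y$ with reduced fibres onto a projective manifold. The projective variety $X'$ has Gorenstein canonical singularities.
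The general fibre $F$ is smooth and maps birationally onto the closure of a leaf.

The divisor $K_{X'/Y}$ is the canonical class of the foliation defined by $f$. In codimension one $\rho$ is branched only along $\sF$-invariant divisors, so
$\rho_*K_{X'/Y}\sim(\deg\rho)K_\sF$. Thus \eqref{eqmain} is equivalent to $(K_{X'/Y}+rA)\cdot A^{n-1}\geq0$.
For very general $F$ we have $\ell(A|_F)\geq1$, and we distinguish two cases.
\begin{enumerate}
\item[(I)] The divisor $K_F+rA$ is pseudoeffective.
\item[(II)] It is not. Then Proposition \ref{birational} gives birational maps $\PP^r\dashrightarrow F$.
The relative Hilbert scheme of their graphs has countably many components, so such maps exist in a family after a generically finite base change.
We resolve this family before performing the reduction. Thus we have a morphism $g:X'\to\PP^r$ which is birational on $F$, and the degree $d$
of $A$ on a general line in $F$ satisfies $1\leq d<1+\frac1r$.
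\end{enumerate}
\end{setup}

The following lemma extends \cite[Lemma 4.2]{Hor14}, where $P$ is the tautological class of a bundle $V$ and $D=\det V$.

\begin{lemma}\label{monotone}
Let $f:X\to Y$ be a flat fibration of relative dimension $r$ from a projective $n$-fold onto a manifold of dimension $m\geq1$. Let $P$ be a nef and big class with
$P^r\cdot F=1$ on the fibres. Then $D:=f_*(P^{r+1})$ is nef, and the numbers $a_i:=P^{n-i}D^i$ satisfy $a_0\leq a_1$. If $a_0=a_1$, then $a_0=\dots=a_m$.
\end{lemma}

\begin{proof}
By flatness the degree of $D$ on a curve $C\to Y$ is $P^{r+1}\cdot(X\times_YC)\geq0$.
Choose an ample class $L$ on $Y$ such that $P-L$ is pseudoeffective. Then
$$
D^jL^{m-j}=P^{r+1}D^{j-1}L^{m-j}\geq D^{j-1}L^{m-j+1}
$$
for $1\leq j\leq m$, so $D^m>0$. By the projection formula $a_{m-1}=a_m=D^m$. By (KT) the sequence $a_0,\dots,a_m$ is positive and log-concave.
The ratios $a_{i+1}/a_i$ are therefore non-increasing, and the last one is $1$.
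\end{proof}

In the next proof we build a basis type divisor from a Harder-Narasimhan filtration. This idea comes from the work of Codogni and Patakfalvi on the CM line bundle \cite{CoP21}.

\begin{lemma}\label{key}
In case {\rm(II)}, let $f':X''\to Y'$ be a flat birational model of $f$ dominating it, with smooth base and smooth general fibre $F'$.
Let $P$ be a semiample $\Q$-divisor on $X''$ with $P|_{F'}\sim_\Q g^*H$, and set $D:=f'_*(P^{r+1})$.
Let $\xi$ be a $\Q$-Cartier $\Q$-divisor on $X'$, of degree one on a general line in $F$, such that $\xi-P$ is $\Q$-linearly equivalent to an effective divisor.
Then $K_{X'/Y}+(r+1)\xi-D$ is pseudoeffective on $X''$.
\end{lemma}

\begin{proof}
By \cite{BDPP13} it suffices to show that this class has non-negative degree on a smooth projective curve $C\to X''$ through a very general point.
The variety $V:=X'\times_YC$ is Gorenstein, and $K_{V/C}$ is the pull-back of $K_{X'/Y}$. It is normal, since its fibres are reduced and the general one is smooth.
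Let $V'$ be a resolution of $X''\times_{Y'}C$. It maps birationally onto $V$ and onto $C\times\PP^r$.
Write $\Phi$ for a fibre of $p:V'\to C$. On $V'$ we have $P^{r+1}=D\cdot C$.

For $k$ sufficiently divisible, $W_k:=p_*\sO_{V'}(kP)$ has rank $N_k=\binom{k+r}{r}$. As $P$ is nef, its degree is
$k^{r+1}(D\cdot C)/(r+1)!+O(k^r)$ by \cite[1.4.40, 1.4.41]{Laz04}. A bundle on $C$ with minimal slope at least $2g(C)$ is globally generated.
We apply this to twists of the terms of the Harder-Narasimhan filtration. We find $N_k$ invertible subsheaves which generically span $W_k$, of total degree $\deg W_k+O(N_k)$.
Let $G_k$ be the sum of the corresponding divisors on $V'$, divided by $kN_k$. Then
$$
G_k\equiv P-\lambda_k\Phi,\qquad \lim_{k\to\infty}(r+1)\lambda_k=D\cdot C.
$$
On a general fibre $G_k$ is the pull-back of a $k$-basis type divisor of $(\PP^r,\sO(1))$.
Since $\PP^r$ is K-semistable, the infimum of the log canonical thresholds of such divisors has a limit at least $r+1$ as $k\to\infty$ \cite[Thm.A, Thm.B]{BJ20}.

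Fix a rational number $0<\eta<1$, let $k\gg0$, and let $G\sim_\Q P$ be a general effective divisor. Set $\Delta:=(r+1)((1-\eta)G_k+\eta G)$.
On a general fibre $\Delta$ is the pull-back of a klt boundary of degree $r+1$ on $\PP^r$.
After blowing up, the divisor $\Delta-K_{V'/C\times\PP^r}$ has simple normal crossings support. Let $B$ be the positive part of its horizontal part.
Then $(V',B)$ is klt, $B\leq\Delta$, and $K_{V'}+B$ is $\Q$-effective on a general fibre. By Theorem \ref{WP} the divisor $K_{V'/C}+B+\eta\Phi$ is $\Q$-effective.
We add $\Delta-B$ and $(r+1)(\xi-P)$ and push forward to $V$. This gives an effective $\Q$-Cartier divisor
$$
E\equiv K_{V/C}+(r+1)\xi-\big((r+1)(1-\eta)\lambda_k-\eta\big)\Phi .
$$
On a general fibre $E$ has degree zero on lines, so it is $g$-exceptional there. Hence $E$ does not contain the section of $V$ given by $C\to X'$, and $E\cdot C\geq0$.
We conclude by letting $k\to\infty$ and then $\eta\to0$.
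\end{proof}

\begin{proposition}\label{inequality}
In the situation of Setup \ref{setup} we have $(K_{X'/Y}+rA)\cdot A^{n-1}\geq0$. If equality holds, we are in case {\rm(II)} with $d=1$.
\end{proposition}

\begin{proof}
Write $K:=K_{X'/Y}$.

{\em Step 1. Case {\rm(I)}.}
As $A$ is nef and big, we can write $rA\equiv A_0+E_0+2f^*L$. Here $A_0$ is ample, $E_0$ is an effective $\Q$-divisor with $(X',E_0)$ klt,
and $L$ is an ample $\Q$-divisor on $Y$. Let $M$ be a small ample class such that $A_0+M$ is rational.
Then $A_0+M+E_0\equiv\Delta$ with $(X',\Delta)$ klt, and $K_F+\Delta|_F$ is big. By Theorem \ref{WP} the divisor $K+\Delta+f^*L$ is $\Q$-effective.
For $M\to0$ we see that $K+rA-f^*L$ is pseudoeffective. Hence $(K+rA)\cdot A^{n-1}\geq f^*L\cdot A^{n-1}>0$.

{\em Step 2. Case {\rm(II)}.} Set
$$
\delta:=d-1,\qquad u:=1-r\delta>0,\qquad \xi:=\frac{A+\delta K}{u}=A+\frac\delta u(K+rA).
$$
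We claim that
\begin{equation}\label{eqvolume}
\vol(\xi)\geq A^n\qquad\text{and}\qquad(K+rA)\cdot A^{n-1}\geq0.
\end{equation}
Both conditions are closed in $A$. Adding a small ample class, we may assume that $A$ is an ample $\Q$-divisor on $X'$ and that $0<\delta<\frac1r$.
By Lemma \ref{multiplicity} we have
$$
\xi|_F\sim_\Q g^*H+\tfrac1u(\delta K_{F/\PP^r}-N),
$$
and the last term is effective and $g$-exceptional. So $H^0(F,j\xi)=H^0(\PP^r,\sO(j))$ for divisible $j$.
Write $A/\delta\sim_\Q\Delta+2f^*L$ with $(X',\Delta)$ klt and $L$ ample. Then $\xi\sim_\Q\frac\delta u(K+\Delta+2f^*L)$.
By Theorem \ref{WP} the divisor $\xi$ is big, and $H^0(X',j\xi)\to H^0(F,j\xi)$ is surjective for $j$ sufficiently divisible.

Let $jP_j$ be the moving part of $|j\xi|$ on a resolution of its base locus. It is semiample and big, and $P_j$ restricts to $g^*H$ on a general fibre.
After flattening over a smooth base, Lemmas \ref{key} and \ref{monotone} apply and give
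$$
(K+(r+1)\xi)\cdot P_j^{n-1}\geq P_j^n.
$$
Since $\delta(K+(r+1)\xi)=(1+\delta)\xi-A$, this reads
$$
A\cdot P_j^{n-1}\leq(1+\delta)\,\xi\cdot P_j^{n-1}-\delta P_j^n.
$$
By Fujita approximation \cite[Ch.11.4]{Laz04} and asymptotic orthogonality \cite[Thm.4.1]{BDPP13}, both $P_j^n$ and $\xi\cdot P_j^{n-1}$ tend to $\vol(\xi)$.
So the right hand side tends to $\vol(\xi)$. By (KT) the left hand side is at least $(A^n)^{1/n}(P_j^n)^{(n-1)/n}$. This proves $A^n\leq\vol(\xi)$.
Using (KT) again we get
$$
\xi\cdot A^{n-1}\geq P_j\cdot A^{n-1}\geq(P_j^n)^{1/n}(A^n)^{(n-1)/n}.
$$
In the limit $(\xi-A)\cdot A^{n-1}\geq0$, which is the second part of \eqref{eqvolume}.

{\em Step 3. Equality.}
We return to the original $A$ and suppose that $(K+rA)\cdot A^{n-1}=0$. By Step 1 we are in case (II), and $\xi\cdot A^{n-1}=A^n\leq\vol(\xi)$.
Choose nef and big classes $P_j$ on birational models such that $\xi-P_j$ is pseudoeffective and $P_j^n\to\vol(\xi)$.
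Then $P_j\cdot A^{n-1}\leq A^n$, so by (KT) the numbers $P_j^iA^{n-i}$ are non-increasing in $i$. Hence they all tend to $A^n$.
Lemma \ref{diskant}, applied to $\alpha=P_j$ and $\beta=A$, shows in the limit that $\xi-A$ is pseudoeffective.
Its degree on a general line in $F$ is $1-d$, so $d=1$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We work on a desingularisation, again denoted by $X$.
Suppose first that $\mu(T_X)>1$, that is $(K_X+nA)\cdot A^{n-1}<0$. Then Proposition \ref{birational} gives the birational map in b).
After blowing up we may assume that its inverse is a morphism $g$. By Lemma \ref{multiplicity} we have
$$
K_X+\tfrac{n+1}{d}A\equiv K_{X/\PP^n}-\tfrac{n+1}{d}N\geq0,
$$
because $(n+1)(d-1)<d$. Thus $\mu(T_X)\leq1+\frac1n$ holds in all cases.
If $d=1$, then $A\equiv g^*H$. If moreover $A$ is ample on the original variety, then $g$ and the desingularisation contract the same curves, so this variety is $\PP^n$.

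Suppose now that \eqref{eqmain} fails for some subsheaf. Saturating its maximal destabilising subsheaf, we find a saturated $\sF\subset T_X$ of rank $0<r<n$
with $\mu_{\min}(\sF)>1$. Choose such a sheaf with $r$ maximal. If $\mu_{\max}(T_X/\sF)>1$, then $T_X/\sF$ is semistable by the maximality of $r$. Its slope is
$$
\frac{n\mu(T_X)-r\mu(\sF)}{n-r}<\frac{n+1-r}{n-r}\leq2.
$$
So we always have $\mu_{\max}(T_X/\sF)<2\mu_{\min}(\sF)$. By Theorem \ref{CP} the sheaf $\sF$ is a foliation with algebraic leaves.
Proposition \ref{inequality} gives $\mu(\sF)\leq1$, a contradiction.

This proves \eqref{eqmain}. If $\mu(T_X)\leq1$, we obtain a). Otherwise $T_X$ is stable by \eqref{eqmain}, and b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
By \eqref{eqmain} the foliation $\sF$ is semistable of slope one, so its leaves are algebraic by Theorem \ref{CP}.
We use Setup \ref{setup}. By Proposition \ref{inequality} we are in case (II) with $d=1$, so $A|_F\equiv g^*H$ by Lemma \ref{multiplicity}.
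Since $A$ is ample on $X$, the maps $\rho|_F$ and $g|_F$ contract the same curves. This proves the first statement.

Approximate $A$ by ample $\Q$-divisors $A'$ on $X$ of degree one on the lines of the general leaf. Lemma \ref{key} applies with $X''=X'$ and $P=\xi=\rho^*A'$.
In the limit we see that
$$
\Theta_1:=K_{X'/Y}+(r+1)A-D,\qquad\text{where } D:=f_*(A^{r+1}),
$$
is pseudoeffective. With the notation of Lemma \ref{monotone} for $P=A$, we have $0\leq\Theta_1\cdot A^{n-1}=a_0-a_1\leq0$.
If $r\leq n-2$, we get $a_0=a_1=a_2$. Then $\Theta_2:=A-D$ is pseudoeffective by Lemma \ref{diskant}.
Both classes $\Theta_i$ have degree zero on $A^{n-1}$. As $tA-H_j$ is ample on $X$ for $t\gg0$, they also have degree zero on $H_1\cdots H_{n-1}$.
The same then holds for $\Theta_1-\Theta_2=K_{X'/Y}+rA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
On a projective bundle $\PP(V)\to Y$ of relative dimension $r$, write $\zeta$ for the tautological class and $D:=\det V$. Then $K_{\PP(V)/Y}+r\zeta\sim D-\zeta$.

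{\em Step 1. The listed varieties.}
For a quadric we have $\mu(T_X)=1$. Over a curve we have $(D-\zeta)\cdot\zeta^{n-1}=0$. The same holds in case c), since $\zeta-D$ is the class of the divisor
$Y\times\PP^{r-1}$, on which $\zeta^r=0$. So in cases b) and c) the relative tangent sheaf defines a subsheaf of $T_X$ of slope one.

{\em Step 2. Reduction to a projective bundle.}
Suppose conversely that $\mu_{\max}(T_X)\geq1$. Since $(\PP^n,\sO(1))$ is a generalised cone, we may assume by Corollary \ref{cartier}
that the maximal destabilising subsheaf $\sF$ has slope one. By Theorem \ref{CP} it is a foliation with rationally connected leaves.

If $\sF=T_X$, then $X$ is rationally connected, and on a resolution $K+jA$ is not pseudoeffective for $j<n$. By \cite[Lemma 2.5]{Hor14} such a
polarised variety is a linear space, a quadric, or of type b) over $\PP^1$.

So let $r:=\rk\sF<n$. By Theorem \ref{equality} the normalised family of leaves over the Chow variety has general fibre $(\PP^r,\sO(1))$.
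It is equidimensional and $A$ is relatively ample, so it is a projective bundle with tautological class $A$ by \cite[Prop.4.10]{AD14}.
Resolving the base, we get a nef bundle $V$ on a projective manifold $Y$ and a birational morphism $\nu:\PP(V)\to X$ with $\nu^*A\sim\zeta$ and $(D-\zeta)\cdot\zeta^{n-1}=0$.
If $\dim Y=1$, we are in case b). Suppose that $\dim Y\geq2$.

{\em Step 3. The class $\zeta-D$ is effective.}
It is pseudoeffective by Lemmas \ref{monotone} and \ref{diskant}. Let $\zeta-D\equiv P+E$ be its divisorial Zariski decomposition \cite{Bou04}.
Here $E$ is an effective $\R$-divisor, and $P$ is pseudoeffective with pseudoeffective restriction to every prime divisor.
Both have degree zero on $\zeta^{n-1}$. In particular $E$ is $\nu$-exceptional.
Write $\zeta$ as the sum of an ample class $L$ and an effective divisor. Then $P L^i\zeta^{n-1-i}\geq P L^{i+1}\zeta^{n-2-i}$ for $0\leq i\leq n-2$.
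Hence $P\cdot L^{n-1}=0$, so $P\equiv0$.

{\em Step 4. The divisor $E$ is a subbundle.}
Let $C\to Y$ be a smooth projective curve through an arbitrary given point and a general point. Since $D$ is big, $e:=\deg V|_C$ is positive.
Let $\Phi$ be a fibre of $\PP(V|_C)$. A prime divisor of class $a\zeta-b\Phi$ satisfies $b\leq a\mu_{\max}(V|_C)\leq ae$, because $V|_C$ is nef.
(On $C$ we use the usual slope.) The restriction of $E$ has class $\zeta-e\Phi$, so all its components satisfy $b=ae$ and $a>0$.
Thus $\mu_{\max}(V|_C)=e$. The maximal destabilising subsheaf is therefore a line bundle $M_C$ of degree $e$, with semistable quotient $W_C$ of degree zero.
The only invertible subsheaf of degree $ae$ in $S^aV|_C$ is $M_C^{\otimes a}$. Hence $E$ restricts to $\PP(W_C)$, with coefficient one.

It follows that $E=\PP(W)$ for a quotient bundle $V\to W$ of rank $r$, and $\det W\equiv0$. The bundle $W$ is nef, and its tautological class is the pull-back of an ample Cartier divisor.
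By \cite[Lemma 4.3]{Hor14} these properties imply that $W$ is trivial. Thus $E\sim\zeta-D$ and $K_{\PP(V)/Y}\sim-r\zeta-E$. Pushing forward we obtain $\det\sF\sim rA$.
By \cite[Thm.1.3]{Hor14}, a variety with a foliation of rank $r<n$ and determinant $rA$ is a generalised cone as in c).
\end{proof}

\end{document}
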